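\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Non-concentration in the Sinai billiard]
{An elementary proof of non-concentration in the Sinai billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Marzuola \cite[Theorem 3]{M}: every eigenfunction of a Sinai billiard has a fixed fraction of its mass in any given neighbourhood of the obstacle. The proof uses Parseval's identity, Rellich's compactness theorem and linear algebra. It works on every flat torus, in every dimension, for every obstacle, and it makes no use of the boundary condition.

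The theorem was first proved by Burq--Zworski \cite{BZ3} for the square torus, and then in \cite{M} for rectangular tori. The method was extended to polygons by Hassell--Hillairet--Marzuola \cite{HHM}, and to convex polyhedra by Ceki\'c--Georgiev--Mukherjee \cite{CGM}; see also \cite{QD}. These proofs construct a semiclassical measure, propagate it along the flow, classify the trajectories which avoid the control region, and apply a control estimate on each periodic cylinder after a microlocal cut-off. None of these steps appears here, and low frequencies need no separate treatment.

Without an obstacle the result goes back to Jaffard \cite{Ja} and Komornik \cite{Ko}. For proofs by cluster decomposition and induction on the dimension, see \cite{BZh},\cite{LY}. Cutting off near the obstacle does not reduce the problem to that case, since at energy $\lambda$ the commutator with the cut-off has size $\lambda^{1/2}$. We use none of these results.

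The whole argument is in Section \ref{s:torus}. We replace the eigenfunction by one of its frequency-shifted local averages, which is bounded in $H^4$, take a limit, and show that the limit is a trigonometric polynomial vanishing on an open set. The resulting estimate (Theorem \ref{t:1}) immediately gives the theorems of \cite{M} on partially rectangular billiards (Theorem \ref{t:2}) and on the Sinai billiard (Theorem \ref{t:3}). On a double cover, the same argument gives the remaining theorem of \cite{M}, on the slit torus (Theorem \ref{t:4}).

Several ingredients are borrowed. The local averages form the windowed Fourier transform \cite{Gr}. Selecting one good piece by comparing two sums is familiar from \cite{Kov}, and the compactness-uniqueness scheme from \cite{BLR}. Following an operator along a sequence of frequency shifts is the idea behind H\"ormander's localizations at infinity \cite[Section 10.2]{Ho}, and such shifts are also used in \cite{BZh},\cite{LY}. As far as we know, their combination here and the passage to the limit in \eqref{eq:key} are new. As in \cite{M}, the constants are not explicit.

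\section{A control estimate on a torus}
\label{s:torus}

Let $\T=\R^d/\Lambda$ be a flat torus, with Lebesgue measure normalized to have mass one. Let $\Lambda^*$ be the set of $\xi\in\R^d$ for which $e^{i\xi\cdot x}$ is $\Lambda$-periodic. We write $\|\cdot\|$ for the norm of $L^2(\T)$, and $\|v\|_{H^4}^2=\sum_{|\alpha|\le4}\|\partial^\alpha v\|^2$. For a set $K$ we put $K_s=\{x:\dist(x,K)<s\}$.

\begin{thm}
\label{t:1}
Let $K\subset\T$ be compact, and let $\omega$ be a non-empty open set containing $K$. There exists $C$ such that, for all $\lambda\in\R$ and $u,f\in L^2(\T)$,
\begin{equation}
\label{eq:t1}
(-\Delta-\lambda)u=f\ \text{ in }\mathcal D'(\T\setminus K)
\ \Longrightarrow\
\|u\|\le C\left(\|f\|+\|u\|_{L^2(\omega)}\right).
\end{equation}
\end{thm}

Adding a point of $\omega$ to $K$, we may assume that $K\neq\emptyset$. Fix $r>0$, smaller than the injectivity radius of $\T$, with $K_{3r}\subset\omega$. Fix $\phi\in C_c^\infty(B(0,r))$, regarded as a function on $\T$, with $\|\phi\|=1$, and put $M=\|\phi\|_{H^4}$. With $D=-i\nabla$, define the symmetric operators
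\[
P_{\xi,\lambda}=|D+\xi|^2-\lambda=-\Delta+2\xi\cdot D+|\xi|^2-\lambda,
\qquad \xi\in\R^d,\ \lambda\in\R .
\]

The first proposition says that a counterexample can be made uniformly smooth, at the price of shifting the operator in frequency.

\begin{prop}
\label{p:1}
Suppose that $u,f,\lambda$ satisfy the equation in \eqref{eq:t1}, that $\|u\|=1$, and that $\|f\|^2+\|u\|^2_{L^2(K_{3r})}\le\epsilon^2$ for some $\epsilon>0$. Then there are $\xi\in\Lambda^*$ and $w,g\in C^\infty(\T)$ such that $P_{\xi,\lambda}w=g$ outside $K_r$ and
\[
\|w\|=1,\qquad \|w\|_{H^4}\le 2M,\qquad
\|g\|^2+\|w\|^2_{L^2(K_{2r})}\le4\epsilon^2 .
\]
\end{prop}

\begin{proof}
For $\xi\in\Lambda^*$ and $v\in L^2(\T)$ define the smooth function
\begin{equation}
\label{eq:T}
T_\xi v(x)=\int\phi(x-y)\,e^{-i\xi\cdot y}v(y)\,dy .
\end{equation}
Outside $K$ we have $P_{\xi,\lambda}(e^{-i\xi\cdot y}u)=e^{-i\xi\cdot y}f$. Convolving with $\phi$ gives $P_{\xi,\lambda}T_\xi u=T_\xi f$ outside $K_r$.

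For fixed $x$, the numbers $\partial^\alpha T_\xi v(x)$ are the Fourier coefficients of the function $y\mapsto(\partial^\alpha\phi)(x-y)v(y)$. By Parseval's identity,
\begin{equation}
\label{eq:pars}
\sum_{\xi\in\Lambda^*}|\partial^\alpha T_\xi v(x)|^2
=\int|(\partial^\alpha\phi)(x-y)|^2|v(y)|^2\,dy .
\end{equation}
Integrating in $x$, over $\T$ or over $K_{2r}$, we get
\begin{equation}
\label{eq:sums}
\begin{gathered}
\sum_\xi\|T_\xi v\|^2=\|v\|^2,\qquad
\sum_\xi\|T_\xi v\|_{H^4}^2=M^2\|v\|^2,\\
\sum_\xi\|T_\xi v\|_{L^2(K_{2r})}^2\le\|v\|_{L^2(K_{3r})}^2 .
\end{gathered}
\end{equation}
Therefore
\[
\sum_\xi\left(\frac{\|T_\xi u\|_{H^4}^2}{M^2}
+\frac{\|T_\xi f\|^2+\|T_\xi u\|_{L^2(K_{2r})}^2}{\epsilon^2}\right)
\le2<\sum_\xi4\|T_\xi u\|^2 .
\]
For some $\xi$ the term on the left is strictly smaller than the term on the right. In particular $T_\xi u\ne0$, and we take $w=T_\xi u/\|T_\xi u\|$ and $g=T_\xi f/\|T_\xi u\|$.
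\end{proof}

We have no bound on $\xi$ or $\lambda$. The second proposition makes such a bound unnecessary.

\begin{prop}
\label{p:2}
For each $w\in H^4(\T)$ there is a constant $C_w$ such that
\[
\|P^2w\|\le C_w\|Pw\|^2
\]
for every differential operator $P$ with constant coefficients and order at most two.
\end{prop}

\begin{proof}
The functions $Pw$ form a finite dimensional space. Choose operators $A_1,\dots,A_N$ of the same kind such that $A_1w,\dots,A_Nw$ is an orthonormal basis of it. Given $P$, we have $Pw=Aw$ with $A=\sum c_jA_j$ and $\sum|c_j|^2=\|Pw\|^2$. Since $P$ and $A$ commute,
\[
P^2w=PAw=APw=A^2w=\sum_{j,k}c_jc_k\,A_jA_kw .
\]
So we can take $C_w=\sum_{j,k}\|A_jA_kw\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
If the theorem is false, Proposition \ref{p:1} applies with $\epsilon=1/n$ for every $n$. It gives $w_n$, $g_n$ and $P_n=P_{\xi_n,\lambda_n}$, with $P_nw_n=g_n$ outside $K_r$ and $\|g_n\|\to0$. By Rellich's theorem we may assume that $w_n\to w$ in $L^2$, where
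\[
w\in H^4,\qquad\|w\|=1,\qquad w=0\ \text{ in }K_{2r}.
\]
The function $P_nw$ also vanishes in $K_{2r}$, so we can test the equation for $w_n$ against it:
\[
\langle w_n,P_n^2w\rangle=\langle P_nw_n,P_nw\rangle=\langle g_n,P_nw\rangle .
\]
Hence, by Proposition \ref{p:2},
\begin{equation}
\label{eq:key}
\begin{split}
\|P_nw\|^2&=\langle w-w_n,P_n^2w\rangle+\langle g_n,P_nw\rangle\\
&\le C_w\|w-w_n\|\,\|P_nw\|^2+\|g_n\|\,\|P_nw\| .
\end{split}
\end{equation}
For large $n$ we have $C_w\|w-w_n\|\le\frac12$, and so $\|P_nw\|\le2\|g_n\|\to0$. The set
\[
\{P_{\xi,\lambda}w:\xi\in\R^d,\ \lambda\in\R\}
=-\Delta w+\operatorname{span}_\R\{w,D_1w,\dots,D_dw\}
\]
is a finite dimensional affine subspace of $L^2$, hence closed. It therefore contains zero:
\begin{equation}
\label{eq:lim}
P_{\xi,\lambda}w=0\quad\text{for some }\xi\in\R^d,\ \lambda\in\R .
\end{equation}
Thus the Fourier coefficients of $w$ vanish except at the finitely many $k\in\Lambda^*$ with $|k+\xi|^2=\lambda$. So $w$ is a trigonometric polynomial which vanishes on the non-empty open set $K_{2r}$. This forces $w=0$, contradicting $\|w\|=1$.
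\end{proof}

\section{Partially rectangular billiards}

Let $\Omega$ be a planar billiard containing the rectangle $R=[0,1]\times[0,a]$. Suppose that the horizontal sides of $R$ lie in $\partial\Omega$, and let $\Gamma_1$ be the union of the vertical sides. The Bunimovich stadium is an example. The following result of Burq--Zworski \cite{BZ3} is \cite[Theorem 2]{M}.

\begin{thm}
\label{t:2}
For each neighbourhood $V$ of $\Gamma_1$ in $\Omega$ there exists $C$ such that every Dirichlet or Neumann eigenfunction $u$ of $\Omega$ satisfies
\[
\int_V|u|^2\ge\frac1C\int_R|u|^2 .
\]
\end{thm}

\begin{proof}
Extend $u|_R$ to be $2a$-periodic in $x_2$, and odd (Dirichlet) or even (Neumann) in $x_2$. By the reflection principle, the extension solves the eigenvalue equation on $(0,1)\times(\R/2a\Z)$. This set is the complement of the circle $K=\{x_1=0\}$ in $\T=\R^2/(\Z\times2a\Z)$. Choose $\delta>0$ so that $V$ contains the points of $R$ within distance $\delta$ of $\Gamma_1$, and apply Theorem \ref{t:1} with $\omega=K_\delta$ and $f=0$.
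\end{proof}

\section{Application to the Sinai billiard}

Let $\mathcal O\subset\T$ be any non-empty compact set, and let $S=\T\setminus\mathcal O$. The Sinai billiard of \cite{M} is the case in which $\T$ is a rectangular two-dimensional torus and $\mathcal O$ is smooth and strictly convex.

\begin{thm}
\label{t:3}
For each open neighbourhood $V$ of $\partial\mathcal O$ there exists $C$ such that, for all $\lambda\in\R$ and $u,f\in L^2(S)$ with $(-\Delta-\lambda)u=f$ in $S$,
\begin{equation}
\label{eq:t3}
\|u\|_{L^2(S)}\le C\left(\|f\|_{L^2(S)}+\|u\|_{L^2(V\cap S)}\right).
\end{equation}
In particular, for the Dirichlet or Neumann Laplacian on $S$, every $h>0$ and every real $E(h)$,
\[
-h^2\Delta u=E(h)u\ \Longrightarrow\
\int_{V\cap S}|u|^2\ge\frac1{C^2}\int_S|u|^2 .
\]
\end{thm}

\begin{proof}
Extend $u$ and $f$ by zero to $\T$. The set $\omega=V\cup\mathcal O$ is open, because $V$ contains $\partial\mathcal O$. Theorem \ref{t:1} with $K=\mathcal O$ gives \eqref{eq:t3}. For the last assertion take $f=0$ and $\lambda=E(h)/h^2$.
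\end{proof}

\begin{rem}
Theorem \ref{t:3} includes the extensions to arbitrary obstacles and to the inhomogeneous equation stated in \cite[Remarks 1 and 2]{M}. It also applies to an obstacle inside a rectangle with Dirichlet or Neumann conditions on the outer boundary, since reflection in the sides produces a torus with four obstacles.
\end{rem}

\section{Pseudointegrable billiards}

Let $\T=\R^2/(a\Z\times b\Z)$, let $\Sigma=\{0\}\times[0,\ell]$ with $0<\ell<b$, and let $Z$ consist of the two endpoints of the slit $\Sigma$. Trajectories reflect off $\Sigma$ and, as usual, do not pass through $Z$, where the flow is undefined.

Theorem 4 of \cite{M} states that a trajectory whose lift to the plane is bounded in the $x_1$-direction cannot be the support of a defect measure of Dirichlet eigenfunctions. We prove the stronger statement that there is always mass near $Z$. This was asked for in \cite{M} and is known from \cite{HHM}, which treats general flat surfaces with conical points. The unfolding by reflection is taken from those papers.

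\begin{thm}
\label{t:4}
For each neighbourhood $V$ of $Z$ there exists $C$ such that every Dirichlet eigenfunction $u$ of $\T\setminus\Sigma$ satisfies
\begin{equation}
\label{eq:t4}
\int_V|u|^2\ge\frac1C\int_{\T\setminus\Sigma}|u|^2 .
\end{equation}
Consequently, no semiclassical defect measure of normalized eigenfunctions has a single trajectory as its support.
\end{thm}

\begin{proof}
Cut two copies of $\T$ along $\Sigma$, and glue the left bank of each to the right bank of the other. This gives a double cover $X\to\T$ branched over $Z$, and we also write $Z$ for the branch points in $X$. The surface $X\setminus Z$ is connected. The metric, the measure, the operator $D$ and the functions $e^{i\xi\cdot x}$, $\xi\in\Lambda^*$, all lift to it. Define $U=u(x_1,x_2)$ on the first sheet and $U=-u(-x_1,x_2)$ on the second. Across each bank this is an odd reflection, so $(-\Delta-\lambda)U=0$ in $X\setminus Z$.

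Choose $r$ smaller than the injectivity radius of $\T$, and so small that $V$ contains the $6r$-neighbourhood of $Z$. Let $K=\{x\in X:\dist(x,Z)\le3r\}$. Let $v$ equal $U$ outside $K$ and $0$ on $K$. It suffices to prove that
\begin{equation}
\label{eq:cover}
\|v\|_{L^2(X)}\le C\|v\|_{L^2(K_{3r})}
\end{equation}
with $C$ independent of $u$. Indeed, this gives $\|U\|_{L^2(X)}\le(C+1)\|U\|_{L^2(Z_{6r})}$, and both sheets contribute equally to each side. To prove \eqref{eq:cover} we follow Section \ref{s:torus} with $f=0$, checking each step on $X$.

If $\dist(x,Z)>r$, the disc of radius $r$ about $x$ projects bijectively onto a disc in $\T$, and we define $T_\xi v(x)$ by integrating over it in \eqref{eq:T}. The result is zero when $\dist(x,Z)\le 2r$, so it extends by zero to a smooth function vanishing in $Z_{2r}$. As before, $P_{\xi,\lambda}T_\xi v=0$ outside $K_r$. The identity \eqref{eq:pars} involves only one disc, so it still holds. Every point outside $K$ is the centre of such a disc, disjoint from $Z_{2r}$, so Fubini's theorem again gives \eqref{eq:sums}. Hence Proposition \ref{p:1} holds for $v$, with $g=0$ and with $w$ vanishing in $Z_{2r}$.

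If \eqref{eq:cover} fails, the resulting functions $w_n$ are therefore supported in a fixed compact subset of $X\setminus Z$. Rellich's theorem and integration by parts apply there, and the proof of Proposition \ref{p:2} is unchanged. So we again reach \eqref{eq:lim}, now on $X\setminus Z$, with $\|w\|=1$ and $w=0$ in $K_{2r}$. In local coordinates $e^{i\xi\cdot x}w$ solves the Helmholtz equation, whose solutions are real analytic. Since $X\setminus Z$ is connected, $w=0$. This contradiction proves \eqref{eq:cover}, and with it \eqref{eq:t4}.

Finally, let $\mu$ be a defect measure on $T^*\T$ of normalized eigenfunctions $u_n$, with eigenvalues $h_n^{-2}\to\infty$. Since $u_n\in H^1(\T)$ and $\|h_n\nabla u_n\|=1$, no mass escapes to infinite frequency, so the projection of $\mu$ to $\T$ is the weak limit of $|u_n|^2dx$. Suppose that the support of $\mu$ is a trajectory. Being a closed subset of $S^*\T$, it is compact, so its projection misses a closed neighbourhood $V$ of $Z$. Then $\int_V|u_n|^2\to0$, contrary to \eqref{eq:t4}.
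\end{proof}

\end{document}
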